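\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\HSS}{\mathrm{HSS}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Exact range of quantum Fisher information and Hilbert-Schmidt speed allowed by the refractive index of an atomic medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The refractive index of an atomic medium and the sensitivity of its atoms to the laser frequency arise from the same coherences. In this paper, we determine how far the former fixes the latter, for any number of excited levels, control fields, decay channels and dephasing channels. Given the linear susceptibility and a lower bound on the decay rate, the weak-probe quantum Fisher information and Hilbert-Schmidt speed fill an explicit closed interval. For atoms that relax directly to the ground state, we also obtain the optimal bounds on the Fisher information per absorbed photon at every intensity, and we prove that the linear and third-order susceptibilities together determine both quantities at every intensity. The usual three-level transparency scheme lies at the bottom of its interval. Two additional levels take it to the top without changing the linear refractive index at any frequency.
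\end{abstract}

\maketitle

\section{Introduction}

Control fields can reshape the absorption, dispersion and nonlinearity of an atomic medium. Electromagnetically induced transparency (EIT), slow light and resonant frequency mixing are familiar examples \cite{Boyd,Fleischhauer}. The narrow resonances involved make the atomic state very sensitive to the laser frequency, which suggests using the atoms for frequency estimation.

Quantum metrology measures this sensitivity by the quantum Fisher information (QFI) \cite{BC}, or by the more easily computed Hilbert-Schmidt speed (HSS) \cite{Gessner,Jahromi}. Both depend on the whole density matrix, whereas an optical experiment usually records only the induced dipole. Hosseiny, Rangani Jahromi and Amniat-Talab \cite{Source} plotted the single-atom QFI and HSS beside the susceptibilities of a three-level and a four-level medium. They used perturbative wave functions and modeled damping by complex detunings. Extrema of the speeds lined up with extrema or sign changes of the susceptibility, and they proposed using either quantity to monitor the other. No quantitative relation was given.

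General formulas for the QFI in terms of a susceptibility are known for thermal equilibrium states \cite{Hauke,Shitara,Meng}. For driven dissipative steady states, response and distinguishability are different geometric objects \cite{Bittner}, and the available results are of other kinds. They include bounds involving the Liouvillian gap of quadratic models \cite{Banchi}, bounds on the information in the emitted field \cite{Gu}, and a trade-off between entropy production and the QFI of Gaussian steady states under unitary encodings \cite{Yoshimura}. Absorption and dispersion have also been connected to the information carried by the transmitted light \cite{Gianani,Tsai}. To our knowledge, the values of the atomic QFI compatible with a given refractive index have not been determined.

In this paper, we determine them. Let $\chi(\omega)$ be the linear susceptibility per atom, $\Omega$ the probe Rabi frequency, and $2\gamma$ a lower bound on the rate of decay to the ground state. Our main result, Theorem~\ref{thm:range}, is that the weak-probe values of $F_\omega/4\Omega^2$ and $\HSS_\omega^2/\Omega^2$ fill exactly the interval $[K_-,K_+]$, where
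\begin{equation}\label{Kpm}
K_+=\frac{\im\chi-\gamma\re\chi'}{2\gamma^3},\qquad
K_-=K_+-\frac{|w-i\gamma w'|^2+\gamma^2|w'|^2}{2\gamma^3}.
\end{equation}
Primes denote derivatives with respect to $\omega$. The function $w$ is a minimum-phase square root of the absorption, computed from $\chi$ and $\gamma$ alone. Theorems~\ref{thm:ceiling}, \ref{thm:sat} and \ref{thm:fwm} go beyond the weak-probe limit and bring in the nonlinear response.

One ingredient is classical. Passive linear systems with a common response function have a least and a greatest stored energy \cite{Willems}, a fact also used for absorbing dielectrics \cite{Glasgow,Figotin}. Lemma~\ref{lem:kernel} is a version of this fact, proved in the form we need. Our contribution is to show that this ordering controls the QFI of the mixed atomic steady state, including under dephasing or saturation, where the QFI is not simply a stored energy.

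Section~\ref{sec:prelim} collects the tools. Sections~\ref{sec:I} and \ref{sec:II} introduce two models and treat the linear and nonlinear responses, respectively. Section~\ref{sec:appl} returns to the schemes of Ref.~\cite{Source}, and Sec.~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum Fisher information}

For a positive trace-class operator $\rho$ and a Hermitian trace-class operator $\tau$, let
\begin{equation}\label{Q}
Q(\rho,\tau)=\sup_{\Lambda}\left[2\Tr(\Lambda\tau)-\Tr(\Lambda^2\rho)\right],
\end{equation}
where $\Lambda$ is bounded and Hermitian. The QFI of a family of states is $F_\eta=Q(\rho,\partial_\eta\rho)$ \cite{Macieszczak}. An unbiased estimate of $\eta$ from one copy has variance at least $1/F_\eta$ \cite{BC}.

In finite dimension, the derivative $\tau$ of a smooth family of positive matrices has a symmetric logarithmic derivative (SLD) $\Lambda$, defined by $\tau=\{\Lambda,\rho\}/2$. In an eigenbasis of $\rho$, with eigenvalues $r_i$,
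\begin{equation}\label{SLD}
Q(\rho,\tau)=\Tr(\Lambda^2\rho)=\Tr(\Lambda\tau)=2\sum_{r_i+r_j>0}\frac{|\tau_{ij}|^2}{r_i+r_j}.
\end{equation}

Equation~\eqref{Q} shows that $Q$ is subadditive in the pair $(\rho,\tau)$ and lower semicontinuous in trace norm. Moreover, $Q(T\rho T^\dagger,T\tau T^\dagger)\le Q(\rho,\tau)$ for every contraction $T$, because $(T^\dagger\Lambda T)^2\le T^\dagger\Lambda^2T$.

We also need unnormalized families $\varrho(\omega)$. For normalized $\rho$, separating $\Lambda$ into its mean and a zero-mean part gives $Q(\rho,\rho'+\alpha\rho)=F_\omega+\alpha^2$. Hence
\begin{equation}\label{J}
J[\varrho]\equiv(\Tr\varrho)\,F_\omega\!\left[\frac{\varrho}{\Tr\varrho}\right]
=\min_{\alpha\in\mathbb R}Q(\varrho,\varrho'-\alpha\varrho)
=Q(\varrho,\varrho')-\frac{(\Tr\varrho')^2}{\Tr\varrho}.
\end{equation}
Thus $J$ is lower semicontinuous in $(\varrho,\varrho')$, and $J[T\varrho T^\dagger]\le J[\varrho]$ for an $\omega$-independent contraction $T$.

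\subsection{Hilbert-Schmidt speed}

The HSS is defined by $\HSS_\eta^2=\frac12\Tr[(\partial_\eta\rho)^2]$. Put $\tau=\partial_\eta\rho$ and take $\Lambda=\|\tau\|_1\operatorname{sgn}\tau$ in Eq.~\eqref{Q}. This gives $F_\eta\ge\|\tau\|_1^2$. Since $\tau$ is traceless, $\|\tau\|_1^2\ge2\Tr\tau^2$, and we recover the known ordering (see Ref.~\cite{Gessner})
\begin{equation}\label{FH}
F_\eta\ge4\,\HSS_\eta^2 .
\end{equation}

\subsection{Positive kernels}

Fix $\gamma>0$ and let $U=\{z:\im z>-\gamma\}$. A kernel $G$ on $U$ is positive, written $G\succeq0$, if $\sum_{ij}\bar\alpha_i\alpha_jG(z_i,z_j)\ge0$ for all finite sets of points and coefficients. The Gram kernel of a vector function $x(z)$ is $x(\zeta)^\dagger x(z)$. If the Gram kernels of $x_1$ and $x_2$ satisfy $G_1\preceq G_2$, then
\begin{equation}\label{contr}
x_1(z)=Tx_2(z)
\end{equation}
for a $z$-independent contraction $T$. Indeed, the inequality says that $\sum_j\alpha_jx_2(z_j)\mapsto\sum_j\alpha_jx_1(z_j)$ does not increase norms.

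The Szeg\H{o} kernel of $U$ is the positive kernel
\begin{equation}\label{szego}
k(\zeta,z)=\frac{2i}{z-\bar\zeta+2i\gamma}
=\frac1\pi\int_{\mathbb R}\frac{d\lambda}{(\lambda+i\gamma-\bar\zeta)(\lambda-i\gamma-z)}.
\end{equation}
We use Pick's theorem in the following form \cite{Agler}: if $\theta:U\to\mathbb C^m$ is analytic and $\|\theta\|\le1$, then $[1-\theta(\zeta)^\dagger\theta(z)]\,k(\zeta,z)\succeq0$.

\section{Model I (multilevel system with general relaxation)}\label{sec:I}

The atom has a ground state $\ket a$ and a finite-dimensional space $\cE$ of other levels, with orthonormal basis $\{\ket j\}$ and projector $\Pi$. A probe of frequency $\omega$ couples $\ket a$ to a unit vector $v\in\cE$. In the rotating frame, with $\hbar=1$,
\begin{equation}\label{H}
H=h-\omega\Pi-\Omega X,\qquad X=\sigma+\sigma^\dagger,\qquad \sigma=\ket a\!\bra v .
\end{equation}
The Hermitian operator $h$ on $\cE$ is arbitrary and contains the level energies and all control fields. The state evolves under
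\begin{equation}\label{master}
\cL\rho=-i[H,\rho]+2\gamma\sum_j\mathcal D\big[\ket a\!\bra j\big]\rho+\sum_l\mathcal D[L_l]\rho,
\qquad \mathcal D[L]\rho=L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}.
\end{equation}
The second term returns every level to $\ket a$ at rate $2\gamma>0$. It may represent the slowest decay or a finite transit time.

Each $L_l$ is either a further decay $\ket a\!\bra{e_l}$ with $e_l\in\cE$, or an arbitrary operator on $\cE$. The second type covers dephasing and cascades. It also covers ground-state dephasing, since subtracting a multiple of the identity from such a jump operator only changes $h$. We call the atom \emph{closed-cycle} if all $L_l$ are of the first type. On $\cE$, define
\begin{equation}
\Gamma=\gamma+\tfrac12\sum_lL_l^\dagger L_l,\qquad A=h-i\Gamma .
\end{equation}
Every pair $(h,\Gamma)$ with $\Gamma\ge\gamma$ is realized by a closed-cycle atom.

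The steady state is unique. Otherwise there would be two steady states with orthogonal supports, each invariant under all jump operators \cite{Baumgartner}, and the jumps $\ket a\!\bra j$ would force both supports to contain $\ket a$. Therefore $\cL$ is invertible on traceless matrices, and the steady state $\rho$ is real analytic in $(\omega,\Omega)$. All statistical speeds and averages below refer to this rotating-frame state, so the probe serves as the phase reference.

Write $y=\Pi\rho\ket a$, $M=\Pi\rho\Pi$, $P=\Tr M$ and $p=1-P$. Equation~\eqref{master} gives
\begin{equation}\label{ydot}
\dot y=-i(A-\omega)y+i\Omega(pv-Mv).
\end{equation}
The intensity-dependent susceptibility per atom is $\chi_\Omega=v^\dagger y/\Omega$, and the photon absorption rate is $R=2\Omega^2\im\chi_\Omega$. Population balance gives $R\ge2\gamma P$, while $|v^\dagger y|^2\le P$ gives $R\le2\Omega\sqrt P$. Hence
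\begin{equation}\label{P}
P\le\frac{R}{2\gamma},\qquad P\le\frac{\Omega^2}{\gamma^2}.
\end{equation}

Conjugation by $1-2\Pi$ reverses the sign of $\Omega$, so $y$ is odd and $M$ is even in $\Omega$. Thus $M=O(\Omega^2)$ and $y=\Omega x(\omega)+O(\Omega^3)$, where
\begin{equation}\label{x}
x(z)=(A-z)^{-1}v,\qquad \chi(z)=v^\dagger x(z).
\end{equation}
By analyticity these expansions may be differentiated in $\omega$, which gives
\begin{equation}\label{HSSweak}
\HSS_\omega^2=\Omega^2\|x'\|^2+O(\Omega^4).
\end{equation}

For independent atoms of density $N$ and dipole moment $\mu$, the linear refractive index satisfies $n_0^2=\epsilon=1+\kappa\chi$, with $\kappa=N|\mu|^2/\epsilon_0\hbar$. Since $\chi$ is rational, its values on the real axis determine it everywhere. We write $\cA(\chi,\gamma)$ for the class of all atoms \eqref{master}, with any number of levels, that have the given $\chi$ and $\gamma$. This class is assumed to be nonempty.

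\subsection*{Relation between linear response and quantum statistical speeds}

\subsubsection{Atoms sharing a refractive index}

Let $G$ be the Gram kernel of $x$. Substituting $v=(A-z)x(z)$ and $v^\dagger=x(\zeta)^\dagger(A^\dagger-\bar\zeta)$, we find
\begin{equation}\label{resolvent}
\chi(z)-\overline{\chi(\zeta)}=x(\zeta)^\dagger(2i\Gamma+z-\bar\zeta)\,x(z).
\end{equation}
Write $\Gamma=\gamma+C^\dagger C$ and $u(z)=Cx(z)$. Then
\begin{equation}\label{Gram}
G(\zeta,z)=G_+(\zeta,z)-u(\zeta)^\dagger u(z)\,k(\zeta,z),\qquad
G_+(\zeta,z)=\frac{\chi(z)-\overline{\chi(\zeta)}}{z-\bar\zeta+2i\gamma}.
\end{equation}
Applying $\partial_{\bar\zeta}\partial_z$ at $\zeta=z=\omega$ yields
\begin{equation}\label{xprime}
\|x'\|^2=K_+-\frac{\|u-i\gamma u'\|^2+\gamma^2\|u'\|^2}{2\gamma^3}.
\end{equation}

At $\zeta=z$, Eq.~\eqref{resolvent} reads $\im\chi=(\im z+\gamma)\|x\|^2+\|u\|^2$. Since $\im\chi\le\|x\|$, it follows that $\|u\|^2\le\|x\|\le(\im z+\gamma)^{-1}$ in $U$. A pole of $u$ on the boundary of $U$ would violate this bound. Therefore
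\begin{equation}
s(\lambda)\equiv\im\chi(\lambda-i\gamma)=\|u(\lambda-i\gamma)\|^2,\qquad\lambda\in\mathbb R,
\end{equation}
extends to a nonnegative rational function with no real poles, vanishing at infinity.

The nonreal zeros and poles of $s$ occur in conjugate pairs, and its real zeros have even order. Keep the lower member of each pair and half the order of each real zero. This gives a rational function $w$, unique up to a constant phase, with no zeros in $U$, no poles in its closure, and
\begin{equation}\label{w}
|w(\lambda-i\gamma)|^2=s(\lambda).
\end{equation}
If $s\equiv0$, we put $w=0$. This is the function in Eq.~\eqref{Kpm}. We also define
\begin{equation}
G_-(\zeta,z)=G_+(\zeta,z)-\overline{w(\zeta)}\,w(z)\,k(\zeta,z),\qquad
B(z)=\frac{z-\omega_0}{z-\omega_0+2i\gamma},
\end{equation}
where $\omega_0$ is real. Note that $|B|<1$ in $U$.

\begin{lemma}\label{lem:kernel}
Every atom in $\cA(\chi,\gamma)$ satisfies $G_-\preceq G\preceq G_+$. The class contains a closed-cycle atom with $u=w$, and hence with $G=G_-$. For every $n\ge1$ and real $\omega_0$, adding $n$ levels to it gives a closed-cycle atom in the class with $u=B^nw$.
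\end{lemma}

\begin{proof}
\emph{Ordering.} Equation~\eqref{Gram} gives $G\preceq G_+$. If $w=0$, then $u=0$ and the three kernels coincide. Otherwise $\theta=u/w$ is rational, analytic in $U$, and of unit norm on the boundary. The maximum principle gives $\|\theta\|\le1$. By Pick's theorem,
\[
G-G_-=\overline{w(\zeta)}\,w(z)\,[1-\theta(\zeta)^\dagger\theta(z)]\,k(\zeta,z)\succeq0 .
\]

\emph{The atom with $u=w$.} We have $\im\chi>0$ in $U$ and $-z\chi(z)\to1$ at infinity. The Herglotz representation of $\chi$ is therefore
\begin{equation}\label{Herglotz}
\chi(z)=\int\frac{dm(\lambda)}{\xi-z},\qquad \xi=\lambda-i\gamma,\qquad
dm=\sum_lm_l\,\delta_{\lambda_l}+\frac{s(\lambda)}{\pi}\,d\lambda ,
\end{equation}
where $m$ is a probability measure with finitely many point masses. Consequently $G_+$ is the Gram kernel of
\begin{equation}\label{xplus}
x_+(z)=(\xi-z)^{-1}\in L^2(m).
\end{equation}
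Now define
\begin{equation}\label{xminus}
x_-(z)=\left(\frac{\sqrt{m_l}}{\lambda_l-i\gamma-z}\right)_{\!l}\oplus f_z,\qquad
f_z(\xi)=\frac{w(\xi)-w(z)}{\sqrt\pi\,(\xi-z)}\in L^2(d\lambda).
\end{equation}
Closing the contour upward shows that $f_z$ is orthogonal to $(\xi-\zeta)^{-1}$ for all $\zeta\in U$. The decomposition
\[
\frac{w(\xi)}{\sqrt\pi\,(\xi-z)}=f_z(\xi)+\frac{w(z)}{\sqrt\pi\,(\xi-z)},
\]
together with Eqs.~\eqref{szego} and \eqref{w}, then shows that $x_-$ has Gram kernel $G_-$.

Each $f_z$ is a strictly proper rational function with the denominator of $w$. The vectors $x_-(z)$ therefore span a finite-dimensional space $\cE_-$. This space contains the unit vector
\[
v=-\lim_{z\to i\infty}z\,x_-(z)=(\sqrt{m_l})_l\oplus w/\sqrt\pi .
\]
Let $A$ multiply the $l$th component by $\lambda_l-i\gamma$ and act on the function component by $f\mapsto\xi f-\lim_{\xi\to\infty}\xi f$. Then $(A-z)x_-(z)=v$, so $A$ leaves $\cE_-$ invariant. Furthermore,
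\[
v^\dagger x_-(z)=-\lim_{\zeta\to i\infty}\bar\zeta\,G_-(\zeta,z)=\chi(z).
\]
These two relations imply Eq.~\eqref{resolvent} with $\Gamma=(A^\dagger-A)/2i$ on $\cE_-$. Comparison with $G_-$ gives $x_-(\zeta)^\dagger(\Gamma-\gamma)x_-(z)=\overline{w(\zeta)}w(z)$. Hence $\Gamma=\gamma+qq^\dagger$ for a vector $q$ with $q^\dagger x_-=w$, as required.

\emph{Adding a level.} Given any atom with $\Gamma=\gamma+qq^\dagger$ and $u=q^\dagger x$, form the cascade \cite{Cascade}
\begin{equation}\label{cascade}
\tilde A=\begin{pmatrix}A&0\\-2i\sqrt\gamma\,q^\dagger&\ \omega_0-2i\gamma\end{pmatrix},\qquad
\tilde v=\begin{pmatrix}v\\0\end{pmatrix},\qquad
\tilde q=\begin{pmatrix}q\\ \sqrt\gamma\end{pmatrix}.
\end{equation}
Its damping matrix is $\gamma+\tilde q\tilde q^\dagger$, and its triangular form leaves $\chi$ unchanged. The new component of $\tilde x$ is $-2i\sqrt\gamma\,u/(z-\omega_0+2i\gamma)$, so $\tilde q^\dagger\tilde x=Bu$. Repeating this step $n$ times completes the proof.
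\end{proof}

\subsubsection{Upper bounds at arbitrary intensity}

Lemma~\ref{lem:kernel} controls the HSS through Eq.~\eqref{HSSweak}, but it does not yet bound the QFI from above. Dephasing creates incoherent populations of order $\Omega^2$. They are negligible in the HSS, but they contribute to the QFI at leading order. The next lemma accounts for them.

\begin{lemma}\label{lem:decay}
Let $\rho$ be the steady state, and let $\tau=\{\Lambda,\rho\}/2$ be traceless, with $\Lambda$ Hermitian. Then
\begin{equation}\label{decay}
-\Tr(\Lambda\,\cL\tau)\ge\gamma\langle\Lambda^2\rangle .
\end{equation}
\end{lemma}

\begin{proof}
We start from Lindblad's identity \cite{Lindblad}, which also underlies the QFI flow of Ref.~\cite{Lu}:
\[
\cL^\dagger(\Lambda^2)-\{\Lambda,\cL^\dagger\Lambda\}=\sum_L[L,\Lambda]^\dagger[L,\Lambda].
\]
The sum runs over all jump operators. Average in the steady state and keep only the jumps $\sqrt{2\gamma}\,\sigma_j$, where $\sigma_j=\ket a\!\bra j$. This gives
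\[
-2\Tr(\Lambda\,\cL\tau)\ge2\gamma\sum_j\big\langle[\sigma_j,\Lambda]^\dagger[\sigma_j,\Lambda]\big\rangle .
\]
Let $\tilde\Lambda=\Lambda-\bra a\Lambda\ket a$ and $b=\tilde\Lambda\ket a\in\cE$. For any vector $\psi$, we have $[\sigma_j,\Lambda]\psi=\ket a\langle j|\tilde\Lambda\psi\rangle-b\,\langle j|\psi\rangle$. The two terms are orthogonal, so
\[
\sum_j\|[\sigma_j,\Lambda]\psi\|^2=\|\Pi\tilde\Lambda\psi\|^2+\|b\|^2\|\Pi\psi\|^2
\ge\|\Pi\tilde\Lambda\psi\|^2+|b^\dagger\psi|^2=\|\tilde\Lambda\psi\|^2 .
\]
Finally, $\langle\tilde\Lambda^2\rangle\ge\langle\Lambda^2\rangle$ because $\langle\Lambda\rangle=\Tr\tau=0$.
\end{proof}

\begin{theorem}\label{thm:ceiling}
For every atom \eqref{master} and every $\Omega>0$,
\begin{equation}\label{ceiling}
F_\omega\le\frac{2\Omega^2}{\gamma^3}\left(\im\chi_\Omega-\gamma\re\chi_\Omega'\right)+\frac{8\Omega P}{\gamma^3}.
\end{equation}
Suppose also that a parameter $\eta$ enters only through $\partial_\eta H=\pm\Pi_\eta$, where $\Pi_\eta\le\Pi$ is a projector. Then
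\begin{equation}\label{ceiling2}
F_\eta\le\frac{4P}{\gamma^2}\le\frac{2R}{\gamma^3}.
\end{equation}
\end{theorem}

The second bound applies to $\omega$ and to the control frequency $\omega_s$ of the EIT scheme.

\begin{proof}
Differentiating $\cL\rho=0$ gives $\cL\,\partial_\eta\rho=\pm i[\Pi_\eta,\rho]$. Let $\Lambda_\eta$ be the SLD. Lemma~\ref{lem:decay} and the Cauchy-Schwarz inequality give
\[
\gamma F_\eta\le|\langle[\Lambda_\eta,\Pi_\eta]\rangle|\le2\sqrt{F_\eta P}.
\]
Together with Eq.~\eqref{P}, this proves Eq.~\eqref{ceiling2}.

For Eq.~\eqref{ceiling}, we combine the phase derivative $\tau_0=i[\Pi,\rho]$ with the frequency derivative $\tau_1=\rho'$. Let $\Lambda_0$ and $\Lambda_1$ be their SLDs, and put $F_{ij}=\Tr(\Lambda_i\tau_j)=F_{ji}$. Then $F_{11}=F_\omega$. Every term of $\cL$ except the probe term commutes with $[\Pi,\,\cdot\,]$, and therefore
\begin{equation}
\cL\tau_1=-\tau_0,\qquad \cL\tau_0=-Y,\qquad Y=\Omega[\sigma-\sigma^\dagger,\rho].
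\end{equation}

Lemma~\ref{lem:decay} applied to $\tau_1$ gives $F_{01}\ge\gamma F_{11}$. Applied to $\tau=\tau_0+\gamma\tau_1$, whose SLD is $\Lambda=\Lambda_0+\gamma\Lambda_1$, it gives
\[
\Tr(\Lambda Y)+\gamma(F_{00}+\gamma F_{01})\ge\gamma(F_{00}+2\gamma F_{01}+\gamma^2F_{11}).
\]
The term $F_{00}$ cancels, and we obtain
\begin{equation}\label{key}
2\gamma^3F_\omega\le\Tr(\Lambda Y).
\end{equation}

Next, $\Tr(\Lambda Y)=2\Omega\re\langle\Lambda\sigma-\sigma\Lambda\rangle$ and $\Tr(X\tau)=\re\langle\Lambda\sigma+\sigma\Lambda\rangle$. Also, $\Tr(X\tau_0)=-2\Omega\im\chi_\Omega$ and $\Tr(X\tau_1)=2\Omega\re\chi_\Omega'$. Combining these identities,
\begin{equation}\label{key2}
\Tr(\Lambda Y)=4\Omega^2(\im\chi_\Omega-\gamma\re\chi_\Omega')+4\Omega\re\langle\Lambda\sigma\rangle .
\end{equation}

It remains to bound the last term. The Cauchy-Schwarz inequality gives $F_{00}\le2\sqrt{F_{00}P}$, so $F_{00}\le4P$. Equation~\eqref{ceiling2} gives $\gamma^2F_{11}\le4P$. Hence $\langle\Lambda^2\rangle\le16P$, and
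\[
|\langle\Lambda\sigma\rangle|\le\sqrt{\langle\Lambda^2\rangle\langle\sigma^\dagger\sigma\rangle}\le4P .
\]
Equations~\eqref{key} and \eqref{key2} now give Eq.~\eqref{ceiling}.
\end{proof}

\subsubsection{Quantum statistical speeds with respect to $\omega$}

\begin{theorem}\label{thm:range}
Fix a real frequency $\omega$, and let $K_\pm$ be given by Eq.~\eqref{Kpm}. Every atom in $\cA(\chi,\gamma)$ satisfies
\begin{equation}\label{range}
K_-\le\lim_{\Omega\to0}\frac{\HSS_\omega^2}{\Omega^2}
\le\liminf_{\Omega\to0}\frac{F_\omega}{4\Omega^2}
\le\limsup_{\Omega\to0}\frac{F_\omega}{4\Omega^2}\le K_+ .
\end{equation}
Conversely, for each $K\in[K_-,K_+]$ the class contains a closed-cycle atom with
\begin{equation}\label{attain}
\HSS_\omega^2=\Omega^2K+O(\Omega^4),\qquad F_\omega=4\Omega^2K+O(\Omega^4).
\end{equation}
One atom attains $K_-$ at all frequencies simultaneously. Any other value at the chosen frequency is attained by adding two levels to that atom.
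\end{theorem}

\begin{proof}
\emph{Bounds.} By Lemma~\ref{lem:kernel} and Eq.~\eqref{contr}, $x_-=Tx$ for a contraction $T$. Hence $\|x'\|^2\ge\|x_-'\|^2=K_-$, where the equality is Eq.~\eqref{xprime} with $u=w$. Equation~\eqref{HSSweak} now gives the first inequality in Eq.~\eqref{range}. The second follows from Eq.~\eqref{FH}. The last follows from Eq.~\eqref{ceiling}, since $\Omega P\le\Omega^3/\gamma^2$.

\emph{The QFI of a closed-cycle atom.} For such an atom, the stationary excited block satisfies
\[
AM-MA^\dagger=\Omega(vy^\dagger-yv^\dagger).
\]
For given $y$ this equation has a unique solution, because the spectrum of $A$ lies in the open lower half-plane. Inserting $y=\Omega x+O(\Omega^3)$ gives $M=\Omega^2xx^\dagger+O(\Omega^4)$. Thus, for small $\Omega$,
\begin{equation}
\rho=\ket\phi\!\bra\phi+\Omega^4S,\qquad \ket\phi=\sqrt p\,\ket a+y/\sqrt p ,
\end{equation}
where $\Omega^4S=M-yy^\dagger/p$ is the Schur complement. The matrix $S$ is positive and analytic in $(\omega,\Omega)$, including at $\Omega=0$.

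We claim that $Q(S,S')$ stays bounded as $\Omega\to0$, even if the rank of $S$ changes. Let $C_0>0$ bound $\|S'\|$ and $\|S''\|$ on $[\omega-1,\omega+1]$ for all small $\Omega$. For a unit vector $e$, the function $f=e^\dagger Se$ satisfies
\[
0\le f(\omega+t)\le f+tf'+C_0t^2/2\qquad(|t|\le1).
\]
Taking $t=-f'/C_0$ gives $f'^2\le2C_0f$. Apply this to all unit vectors in the span of two eigenvectors of $S$, with eigenvalues $r_i$ and $r_j$. It follows that $|S'_{ij}|^2\le2C_0(r_i+r_j)$. Equation~\eqref{SLD} then gives $Q(S,S')\le4C_0(\dim\cE)^2$.

By subadditivity,
\[
F_\omega\le4\|\phi'\|^2+O(\Omega^4)=4\Omega^2\|x'\|^2+O(\Omega^4).
\]
Equations~\eqref{FH} and \eqref{HSSweak} give the reverse inequality. So Eq.~\eqref{attain} holds with $K=\|x'\|^2$.

\emph{Attainment.} The atom with $u=w$ has $K=K_-$ at every frequency. For the atom with $u=B^2w$, Eq.~\eqref{xprime} is continuous in $\omega_0$. It equals $K_+$ at $\omega_0=\omega$, where $u=u'=0$, and it tends to $K_-$ as $\omega_0\to\infty$. Every intermediate value is therefore attained.
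\end{proof}

No bound that uses only $\chi$ and $\gamma$ can improve on Eq.~\eqref{range}. The upper end needs only the absorption and dispersion at the probe frequency, since
\[
K_+=\frac{\im\epsilon-\gamma\,\partial_\omega\re\epsilon}{2\kappa\gamma^3}.
\]
At fixed absorption and fixed $\gamma$, the normal dispersion associated with slow light therefore lowers the largest possible atomic QFI.

A resonant two-level atom with $\Gamma=\gamma$ has $F_\omega\simeq4\Omega^2/\gamma^4$ and $R\simeq2\Omega^2/\gamma$ for a weak probe. Hence the constants in Eq.~\eqref{ceiling2} are also optimal.

\section{Model II (closed-cycle system)}\label{sec:II}

We now restrict attention to closed-cycle atoms and allow any probe intensity. The master equation becomes
\begin{equation}
\dot\rho=-i(H_{\rm e}\rho-\rho H_{\rm e}^\dagger)+2\Tr(\Gamma\rho)\ket a\!\bra a,\qquad H_{\rm e}=H-i\Gamma ,
\end{equation}
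and $2\Tr(\Gamma\rho)=R$ in the steady state. Each jump restarts the atom in $\ket a$, as in the waiting-time description of fluorescence \cite{CTD}.

An eigenvector of $H_{\rm e}$ with a real eigenvalue would be annihilated by $\Gamma$, and so would be proportional to $\ket a$. This is impossible for $\Omega>0$. All eigenvalues thus have negative imaginary part, and
\[
\rho=R\int_0^\infty e^{-iH_{\rm e}t}\ket a\!\bra a e^{iH_{\rm e}^\dagger t}\,dt .
\]
For real $E$, put $\ket{\psi_E}=\ket a+\Omega x(E)$. Equations~\eqref{H} and \eqref{x} give
\[
(H_{\rm e}+\omega-E)\ket{\psi_E}=-\left[E-\omega+\Omega^2\chi(E)\right]\ket a .
\]
Plancherel's theorem now yields the exact steady state:
\begin{equation}\label{exact}
\frac\rho R=\varrho[x]\equiv\int_{\mathbb R}W(E)\ket{\psi_E}\!\bra{\psi_E}dE,\qquad
W(E)=\frac{1}{2\pi\,|E-\omega+\Omega^2\chi(E)|^2}.
\end{equation}
Since $\im\chi(E)>0$, the denominator never vanishes, and both $W$ and $\partial_\omega W$ are integrable. The frequency $\omega$ appears only in $W$, which is the same for all atoms with the same $\chi$.

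\subsection*{Relation between nonlinear response and quantum statistical speeds}

\subsubsection{Information per absorbed photon}

The integral $\varrho[x]$ also makes sense for the functions $x_\pm$ of Eqs.~\eqref{xplus} and \eqref{xminus}. Define $J_\pm=J\big[\varrho[x_\pm]\big]$, with $J$ as in Eq.~\eqref{J}. These two numbers depend only on $\chi$, $\gamma$, $\omega$ and $\Omega$. They bound $F_\omega/R$, the QFI per unit photon absorption rate.

\begin{theorem}\label{thm:sat}
For every $\omega$ and every $\Omega>0$, the closed-cycle atoms in $\cA(\chi,\gamma)$ satisfy
\begin{equation}
\min\frac{F_\omega}{R}=J_-,\qquad \sup\frac{F_\omega}{R}=J_+\le\frac2{\gamma^3}.
\end{equation}
The atom with $u=w$ attains the minimum at all frequencies and intensities. The atoms with $u=B^nw$ approach the supremum at each frequency and intensity as $n\to\infty$.
\end{theorem}

\begin{proof}
Since $\Tr\varrho[x]=1/R$, we have $F_\omega/R=J[\varrho[x]]$. If $x_1=Tx_2$ for a contraction $T$, then
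\[
\varrho[x_1]=(1\oplus T)\,\varrho[x_2]\,(1\oplus T)^\dagger .
\]
Thus $J[\varrho[x]]$ depends only on the Gram kernel of $x$ and is monotone in it. Lemma~\ref{lem:kernel} gives $J_-\le F_\omega/R\le J_+$, with equality on the left when $u=w$.

Fix $\omega_0$, and let $x_n=T_nx_+$ belong to the atom with $u=B^nw$. Put $V_n=(T_n^\dagger T_n)^{1/2}$. Then $V_nx_+$ has the same Gram kernel as $x_n$. Since $0\le V_n\le1$, we have $(1-V_n)^2\le1-V_n^2$. Equation~\eqref{Gram} therefore gives
\[
\|(1-V_n)x_+(E)\|^2\le\|x_+(E)\|^2-\|x_n(E)\|^2=\frac{|w(E)|^2|B(E)|^{2n}}{\gamma}\longrightarrow0 .
\]
As $\|x_+(E)\|\le1/\gamma$, dominated convergence shows that $\varrho[V_nx_+]\to\varrho[x_+]$ in trace norm, together with the $\omega$ derivative. Lower semicontinuity gives $\liminf_nJ[\varrho[x_n]]\ge J_+$. Finally, Eq.~\eqref{ceiling2} gives $J_+\le2/\gamma^3$.
\end{proof}

\subsubsection{Quantum statistical speeds from four-wave mixing}

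The freedom left by the linear response is the choice of $G$. We now show that the third-order response measures $G$.

Drive the atom with two tones, $f(t)=\Omega_1e^{-i\omega t}+\Omega_2e^{-i\nu t}$, so that $H(t)=h-f\sigma^\dagger-\bar f\sigma$. Define $\chi^{(3)}(\omega,\nu)$ as the coefficient of $\Omega_1^2\bar\Omega_2e^{-i(2\omega-\nu)t}$ in $\bra v\rho\ket a$ after transients have decayed.

\begin{theorem}\label{thm:fwm}
For a closed-cycle atom and real $\nu\neq\omega$,
\begin{equation}\label{fwm}
G(\nu,\omega)=-\frac{1}{\chi(2\omega-\nu)}\left[\chi^{(3)}(\omega,\nu)+\overline{\chi(\nu)}\;\frac{\chi(2\omega-\nu)-\chi(\omega)}{\omega-\nu}\right].
\end{equation}
The formula extends to $\nu=\omega$ by continuity, and Eq.~\eqref{attain} holds with $K=\partial_\nu\partial_\omega G(\nu,\omega)|_{\nu=\omega}$. Moreover, two closed-cycle atoms with the same functions $\chi$ and $\chi^{(3)}$ have the same $F_\omega$ and $\HSS_\omega$ at every frequency and every intensity.
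\end{theorem}

\begin{proof}
The equations of motion are
\[
\dot y=-iAy+if(pv-Mv),\qquad
\dot M=-i(AM-MA^\dagger)+i(fvy^\dagger-\bar fyv^\dagger).
\]
At first order, $y_1=\Omega_1x(\omega)e^{-i\omega t}+\Omega_2x(\nu)e^{-i\nu t}$. Direct differentiation shows that the second-order terms are $M_2=y_1y_1^\dagger$ and $p_2=-\|y_1\|^2$. At third order,
\[
\dot y_3=-iAy_3-if\left[\|y_1\|^2v+(y_1^\dagger v)\,y_1\right].
\]
The coefficient of $\Omega_1^2\bar\Omega_2e^{-i(2\omega-\nu)t}$ in $y_3$ is therefore
\[
-(A-2\omega+\nu)^{-1}\left[G(\nu,\omega)\,v+\overline{\chi(\nu)}\,x(\omega)\right].
\]
Multiply by $v^\dagger$ and use $(A-z)^{-1}x(\omega)=[x(z)-x(\omega)]/(z-\omega)$ at $z=2\omega-\nu$. This gives Eq.~\eqref{fwm}. The division by $\chi$ is allowed because $\im\chi>0$ on the real axis. The formula for $K$ follows from $K=\|x'\|^2$.

If two atoms share $\chi$ and $\chi^{(3)}$, they share $G$ on the real axis. Their vectors $x(E)$ are then related by a fixed isometry between their spans. By Eq.~\eqref{exact}, the same isometry, extended to fix $\ket a$, relates their steady states for all $\omega$ and $\Omega$. It preserves both the QFI and the HSS.
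\end{proof}

\section{Applications (three- and four-level systems)}\label{sec:appl}

\subsection{Improving frequency estimation at fixed refractive index}

In the three-level scheme of Ref.~\cite{Source}, the probe drives $a\to d$ with detuning $\delta$. Its frequency, our $\omega$, is called $\omega_4$ there. A control field with real Rabi frequency $\Omega_s$ and detuning $\Delta$ couples $d$ to $c$. We let both levels decay to $\ket a$, with amplitude rates $\gamma_d\ge\gamma_c>0$.

Put $r=\delta-\Delta+i\gamma_c$ and $D=\Omega_s^2-(\delta+i\gamma_d)r$. In the basis $(d,c)$ one has $x=(r,-\Omega_s)^{T}/D$, so
\begin{equation}\label{three}
\chi=\frac rD,\qquad
K=\frac{|\Omega_s^2+r^2|^2+\Omega_s^2\,|r+\delta+i\gamma_d|^2}{|D|^4}.
\end{equation}
Equation~\eqref{attain} gives $F_\omega\simeq4\,\HSS_\omega^2$, which accounts for the agreement between the two speeds reported in Ref.~\cite{Source}.

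Take $\gamma=\gamma_c$. Then $u=\sqrt{\gamma_d-\gamma_c}\,\chi$. Since $\chi$ has no zeros in $U$, we have $u=w$. \emph{The EIT atom is therefore the least sensitive member of $\cA(\chi,\gamma_c)$ at every frequency}, for a weak probe. By Theorem~\ref{thm:sat}, it also minimizes $F_\omega/R$ among the closed-cycle members at every intensity.

Applying Eq.~\eqref{cascade} twice, with $\omega_0$ at the operating frequency, raises $K$ to $K_+$. At $\delta=\Delta=0$, the QFI increases by the factor
\begin{equation}
\frac{K_+}{K_-}=\frac{(\gamma_c+\gamma_d)(\Omega_s^2+\gamma_c\gamma_d)^2}
{2\gamma_c\left[(\Omega_s^2-\gamma_c^2)^2+\Omega_s^2(\gamma_c+\gamma_d)^2\right]}
\ \xrightarrow[\Omega_s\to\infty]{}\ \frac{\gamma_c+\gamma_d}{2\gamma_c}.
\end{equation}
For $\Omega_s=10$, $\gamma_c=10^{-3}$ and $\gamma_d=10^2$, values used in Ref.~\cite{Source}, this factor is about $496$. The resulting five-level atom has the same linear absorption and dispersion as the original, and none of its states decays more slowly than $\ket c$. By Theorem~\ref{thm:range}, no atom of Model I with these properties does better.

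\subsection{Monitoring the refractive index}

Suppose first that the damping is uniform, $\Gamma=\gamma$. Let $\lambda_l$ be the distinct eigenvalues of $h$, and let $m_l$ be the weights of $v$ in their eigenspaces. Then
\begin{equation}
\chi=\sum_l\frac{m_l}{\lambda_l-i\gamma-\omega},\qquad
K_-=K=K_+=\sum_l\frac{m_l}{[(\lambda_l-\omega)^2+\gamma^2]^2}.
\end{equation}
The poles of $K$ and their coefficients determine $\gamma$ and all pairs $(\lambda_l,m_l)$ with $m_l>0$. In this case, the HSS spectrum determines $\chi$ completely. In the lossless limit, taken after the weak-probe limit and away from resonances, $K=\chi'''/6$.

Even in this limit, a minimum of the HSS need not locate a zero of $\chi$. Between two resonances $\lambda_1<\lambda_2$, the zero lies at $(\omega-\lambda_1)/(\lambda_2-\omega)=m_1/m_2$. The minimum of $K$ lies where the same ratio equals $(m_1/m_2)^{1/5}$. For the lossless three-level scheme, the two points coincide only if $m_1=m_2$, that is, if $\Delta=0$. The lossless examples of Ref.~\cite{Source} all have $|\Delta|=0.01$, close to this condition.

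With unequal damping, the HSS spectrum no longer determines $\chi$. Set $\Delta=0$ and $(\gamma_c,\gamma_d,\Omega_s)=(g/2,3g/2,g/2)$ in Eq.~\eqref{three}. This gives
\begin{equation}
K=\frac1{(\delta^2+g^2)^2},\qquad \re\chi=-\frac{\delta^3}{(\delta^2+g^2)^2}\ge-\frac{3\sqrt3}{16g}.
\end{equation}
A two-level atom with amplitude decay rate $g$ has exactly the same $K$, but its $\re\chi=-\delta/(\delta^2+g^2)$ reaches $-1/(2g)$. For $\kappa=3g$, the two-level medium has a band with $\re\epsilon<0$, while the three-level medium has $\re\epsilon>0$ everywhere. Thus the weak-probe spectra $\HSS_\omega$ and $F_\omega$ can reveal negative permittivity, as proposed in Ref.~\cite{Source}, only with further knowledge of the atom.

\subsection{Quantum statistical speeds with respect to $\omega_s$ in sum-frequency generation}

The four-level ladder of Ref.~\cite{Source} absorbs two probe photons and is not of the form \eqref{H}. Its dependence on $\omega_s$ can nevertheless be computed from the perturbative amplitudes given there. In that notation, with $D_4=(\delta_2+i\gamma_c)(\delta_2+\Delta+i\gamma_d)-|\Omega_{dc}|^2$,
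\[
C_c=-C_b\Omega_{cb}\frac{\delta_2+\Delta+i\gamma_d}{D_4},\qquad
C_d=C_b\Omega_{cb}\frac{\Omega_{dc}}{D_4}.
\]
Only $\Delta$ depends on $\omega_s$. In the rotating frame, to lowest order in the weak field,
\begin{equation}
F_{\omega_s}=4\,\HSS_{\omega_s}^2=4\left(|\partial_\Delta C_c|^2+|\partial_\Delta C_d|^2\right)
=\frac{4|C_b\Omega_{cb}\Omega_{dc}|^2\left(|\Omega_{dc}|^2+\delta_2^2+\gamma_c^2\right)}{|D_4|^4}.
\end{equation}
The sum-frequency susceptibility $\chi^{(3)}_{\rm sum}$ depends on $\Delta$ only through the factor $1/D_4$. In a scan of $\omega_{dc}$, therefore, $\HSS_{\omega_s}\propto|\chi^{(3)}_{\rm sum}|^2$ and $F_{\omega_s}\propto|\chi^{(3)}_{\rm sum}|^4$. The common maximum observed for this scan in Ref.~\cite{Source} follows for all values of the other parameters.

\section{Conclusions}\label{sec:concl}

We have replaced the graphical correspondence between refractive index and quantum statistical speeds by sharp relations. The linear susceptibility and a lower bound on the decay rate confine the weak-probe QFI and HSS to an interval, every point of which is attained. For closed-cycle atoms, the same data give optimal bounds on the information per absorbed photon at any intensity. The four-wave-mixing susceptibility then removes the remaining freedom.

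These results also show how frequency estimation can be improved. The standard EIT atom stores the least frequency information that its optical response permits. Two levels that are invisible in the linear spectrum can retain more of it and reach the optimum at a chosen frequency.

The analysis assumes independent atoms, a single ground state, the rotating-wave approximation and Markovian relaxation without incoherent pumping out of the ground state. It concerns the information in one copy of the steady state and does not count the preparation time. The optimal atoms may need control fields with prescribed relative phases, and we have not identified a particular species that realizes them. Theorems~\ref{thm:sat} and \ref{thm:fwm} do not cover dephasing or cascade decay. In those cases we have only the upper bounds of Theorem~\ref{thm:ceiling} at finite intensity, and the exact range remains open.

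\end{document}
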